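# Integral-free and provably stable calculation of the full Laguerre–Gaussian spectrum of entangled biphotons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing calculations of the Laguerre–Gaussian (LG) spectrum of spontaneous parametric down-conversion (SPDC) in a thick crystal require numerical integration, and their stability at high mode order rests on numerical tests. We show that all coincidence amplitudes are longitudinal averages of multiphoton amplitudes of a lossless three-port. For a uniform crystal with $k_{\rm p}=k_{\rm s}+k_{\rm i}$, the average obeys an exact recurrence. This recurrence gives the full spectrum, for arbitrary waists and nondegeneracy, at constant cost per amplitude and without quadrature. Its root-mean-square rounding error grows at most linearly with the mode order. Other sources are covered by explicit rules with proved error bounds. We also reduce the radially insensitive orbital angular momentum (OAM) spectrum of every LG pump to a single integral and show that it has an inverse-cube tail.

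## I. Introduction

Photon pairs from SPDC are a standard source of high-dimensional spatial entanglement [1]. Designing such states requires their amplitudes in the LG basis, including the radial indices [2].

Thin-crystal amplitudes are known for arbitrary LG pumps [3]. For thick crystals, Refs. [4,5] give longitudinal integrals over hypergeometric functions. The radially insensitive OAM spectrum is available as a multidimensional transverse integral [6,7]. Sum and difference coordinates underlie the Hermite–Gauss decomposition of Ref. [8]. Jinushi and Kobayashi [9] interpret them as a beam splitter acting on LG modes, with a Gaussian approximation of the phase-matching function.

The closest work is that of Peng, Bernecker, and Fritzsche [10], who perform the transverse integrals with a generating function. A longitudinal quadrature and a coefficient extraction remain. At high order they extract coefficients by Cauchy sampling on a radius $r_{\rm c}<1$, which amplifies round-off by $r_{\rm c}^{-(p_{\rm p}+p_{\rm s}+p_{\rm i})}$. Their radial trace needs five numerical integrations and an extrapolation. In their two refinement tests it changes by 0.80% and 1.59%.

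Here we improve on these results within the same physical model.

1. For a uniform crystal with $k_{\rm p}=k_{\rm s}+k_{\rm i}$, Eq. (14) removes both the quadrature and the coefficient extraction. Its cost is proportional to the number of amplitudes produced, and Eq. (17) bounds its rounding error.
2. For general wave numbers, Eq. (15) reaches accuracy $\varepsilon$ with $O(\ln^2(1/\varepsilon))$ nodes. If $k_{\rm p}\ge k_{\rm s}+k_{\rm i}$, this number is independent of mode order and focusing.
3. For $k_{\rm p}=k_{\rm s}+k_{\rm i}$ and a uniform crystal, the radial trace is the single integral (22), and its tail is Eq. (23).

Several tools come from elsewhere. Integrals of products of Laguerre polynomials were related to weighted permutations by Askey, Ismail, and Koornwinder [11]. Our Eq. (12) is the three-mode form of Risbo's recursion for Wigner matrices [12], and related recurrences are used for Gaussian quantum gates [13]. The quadrature rule is of Stenger's type [14].

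Section II derives the amplitudes and error bounds, and Sec. III treats the radial trace. All results are analytical, and we report no numerical benchmarks.

## II. Theoretical model

### A. Biphoton state from SPDC

We use the paraxial, narrowband, low-gain model of Ref. [10]. For a crystal of length $L$ and a pump with angular spectrum $V$,

$$
\psi(\mathbf q_{\rm s},\mathbf q_{\rm i})=\mathcal N\,V(\mathbf q_{\rm s}+\mathbf q_{\rm i})\,\frac L2\int_{-1}^{1}dt\,\chi(t)\,e^{-itL\Delta k_z/2},\tag{1}
$$

$$
\Delta k_z=\frac{|\mathbf q_{\rm s}|^2}{2k_{\rm s}}+\frac{|\mathbf q_{\rm i}|^2}{2k_{\rm i}}-\frac{|\mathbf q_{\rm s}+\mathbf q_{\rm i}|^2}{2k_{\rm p}}.\tag{2}
$$

The effective nonlinear profile is $\chi=1$ for a *uniform* crystal. A residual phase mismatch gives $\chi=e^{i\delta t}$. In terms of the waists $w_j$, we define

$$
\gamma_{\rm s,i}=\frac{w_{\rm p}}{w_{\rm s,i}},\qquad \Gamma^2=1+\gamma_{\rm s}^2+\gamma_{\rm i}^2,\qquad \xi_j=\frac{L}{k_jw_j^2}.
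$$

We call a source *matched* if $k_{\rm p}=k_{\rm s}+k_{\rm i}$. This is the four-parameter family of Ref. [10]. With $T_{\rm s,i}=k_{\rm s,i}/k_{\rm p}$, a matched source has $\Delta k_z=|T_{\rm i}\mathbf q_{\rm s}-T_{\rm s}\mathbf q_{\rm i}|^2/(2k_{\rm p}T_{\rm s}T_{\rm i})$. If it is also uniform, integrating the squared sinc function gives $\mathcal N^{-2}=2\pi^2k_{\rm p}T_{\rm s}T_{\rm i}L$.

### B. Expansion in the Laguerre–Gaussian basis

With $x=w(q_x+iq_y)/\sqrt2$, the modes are

$$
{\rm LG}^\ell_p=\frac{(-1)^pw}{\sqrt{2\pi}}\sqrt{\frac{p!}{(p+|\ell|)!}}\;|x|^{|\ell|}e^{i\ell\arg x}L_p^{|\ell|}(|x|^2)\,e^{-|x|^2/2}.
$$

They are Itô's complex Hermite functions [15], with generating function

$$
\sum_{a,b\ge0}{\rm LG}^{a-b}_{\min(a,b)}\frac{\alpha^a\beta^b}{\sqrt{a!\,b!}}=\frac{w}{\sqrt{2\pi}}\,e^{\alpha x+\beta\bar x-\alpha\beta-|x|^2/2}.\tag{3}
$$

Complex conjugation of a mode exchanges $a$ and $b$. We therefore collect the six mode indices into two triples,

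$$
\mathbf m=(p_{\rm p}+\ell_{\rm p}^+,\;p_{\rm s}+\ell_{\rm s}^-,\;p_{\rm i}+\ell_{\rm i}^-),\qquad
\mathbf n=(p_{\rm p}+\ell_{\rm p}^-,\;p_{\rm s}+\ell_{\rm s}^+,\;p_{\rm i}+\ell_{\rm i}^+),\tag{4}
$$

where $\ell^\pm=\max(\pm\ell,0)$. The coincidence amplitude $C_{\mathbf{mn}}$ is the projection of Eq. (1), for the pump $V={\rm LG}^{\ell_{\rm p}}_{p_{\rm p}}$, onto the signal and idler modes.

The component sums satisfy $|\mathbf m|-|\mathbf n|=\ell_{\rm p}-\ell_{\rm s}-\ell_{\rm i}$. OAM conservation thus reads $|\mathbf m|=|\mathbf n|\equiv N$. We call $N=\frac12\sum_j(2p_j+|\ell_j|)$ the *order*. The amplitudes of order $N$ form a square matrix of dimension $d_N=(N+1)(N+2)/2$.

### C. Three-port representation and reduction of the coincidence amplitudes

#### 1. Transverse integration

Let $\mathbf x=(x_{\rm p},x_{\rm s},x_{\rm i})$. Transverse momentum conservation and Eq. (2) become

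$$
\mathbf e_0\cdot\mathbf x=0,\qquad L\Delta k_z=\mathbf x^\dagger K\mathbf x,
$$

with $\mathbf e_0=(1,-\gamma_{\rm s},-\gamma_{\rm i})/\Gamma$ and $K={\rm diag}(-\xi_{\rm p},\xi_{\rm s},\xi_{\rm i})$.

Restrict the quadratic form $K$ to the plane orthogonal to $\mathbf e_0$. Let $\mathbf e_1,\mathbf e_2$ be its real orthonormal eigenvectors, with eigenvalues $\tau_1\ge\tau_2$. Its trace is ${\rm tr}K-\mathbf e_0^TK\mathbf e_0$ and its determinant is $\mathbf e_0^T{\rm adj}(K)\mathbf e_0$, so

$$
\tau_1+\tau_2=\frac{\xi_{\rm s}(1+\gamma_{\rm i}^2)+\xi_{\rm i}(1+\gamma_{\rm s}^2)-\xi_{\rm p}(\gamma_{\rm s}^2+\gamma_{\rm i}^2)}{\Gamma^2},\qquad
\tau_1\tau_2=\frac{\xi_{\rm s}\xi_{\rm i}}{\Gamma^2}\,\frac{k_{\rm p}-k_{\rm s}-k_{\rm i}}{k_{\rm p}}.\tag{5}
$$

The trial vector $(0,w_{\rm s},-w_{\rm i})$ gives $\tau_1\ge L(k_{\rm s}^{-1}+k_{\rm i}^{-1})/(w_{\rm s}^2+w_{\rm i}^2)>0$. Hence $\tau_2$ has the sign of $k_{\rm p}-k_{\rm s}-k_{\rm i}$, and

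$$
|\tau_2|\le\xi_{\rm p}\frac{|k_{\rm p}-k_{\rm s}-k_{\rm i}|}{k_{\rm s}+k_{\rm i}}.\tag{6}
$$

Now write $\mathbf x=y_1\mathbf e_1+y_2\mathbf e_2$. The map $(y_1,y_2)\mapsto(x_{\rm s},x_{\rm i})$ has determinant $\pm1/\Gamma$, so

$$
d^2\mathbf q_{\rm s}\,d^2\mathbf q_{\rm i}=\frac{4\,d^2y_1\,d^2y_2}{w_{\rm s}^2w_{\rm i}^2\Gamma^2}.
$$

Multiply the three generating functions (3), with variables $\boldsymbol\alpha,\boldsymbol\beta\in\mathbb C^3$. Apart from the factor $e^{-\boldsymbol\alpha\cdot\boldsymbol\beta}$ and constants, the transverse integral splits into two factors,

$$
\int d^2y\;e^{(\mathbf e_j\cdot\boldsymbol\alpha)y+(\mathbf e_j\cdot\boldsymbol\beta)\bar y-(1+it\tau_j)|y|^2/2}
=\frac{2\pi}{1+it\tau_j}\exp\frac{2(\mathbf e_j\cdot\boldsymbol\alpha)(\mathbf e_j\cdot\boldsymbol\beta)}{1+it\tau_j}.
$$

With the projectors $\Pi_j=\mathbf e_j\mathbf e_j^T$, we obtain

$$
\sum_{\mathbf m,\mathbf n}C_{\mathbf{mn}}\frac{\boldsymbol\alpha^{\mathbf m}\boldsymbol\beta^{\mathbf n}}{\sqrt{\mathbf m!\,\mathbf n!}}
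=\mathcal A\int_{-1}^1dt\,\chi(t)\,g(t)\,e^{\boldsymbol\alpha^TS(t)\boldsymbol\beta},\qquad
\mathcal A=\frac{2\sqrt{2\pi}\,\mathcal NL\gamma_{\rm s}\gamma_{\rm i}}{w_{\rm p}\Gamma^2},\tag{7}
$$

where

$$
S(t)=-\Pi_0+z_1\Pi_1+z_2\Pi_2,\qquad z_j=\frac{1-it\tau_j}{1+it\tau_j},\qquad g=\frac1{(1+it\tau_1)(1+it\tau_2)}.\tag{8}
$$

For real $t$, the matrix $S(t)$ is unitary. It is the scattering matrix of a lossless three-port whose eigenvectors do not depend on $t$.

For any $3\times3$ matrix $S$, define $D^N(S)$ by

$$
\frac{(\boldsymbol\alpha^TS\boldsymbol\beta)^N}{N!}=\sum_{|\mathbf m|=|\mathbf n|=N}D^N_{\mathbf{mn}}(S)\frac{\boldsymbol\alpha^{\mathbf m}\boldsymbol\beta^{\mathbf n}}{\sqrt{\mathbf m!\,\mathbf n!}}.\tag{9}
$$

This is the usual $N$-photon transition matrix [16], namely the restriction of $S^{\otimes N}$ to symmetric tensors. It is multiplicative in $S$, and its operator norm obeys $\|D^N(S)\|\le\|S\|^N$. Equation (7) gives, for every source,

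$$
C_{\mathbf{mn}}=\mathcal A\,I^N_{\mathbf{mn}},\qquad I^N=\int_{-1}^1dt\,\chi(t)\,g(t)\,D^N(S(t)).\tag{10}
$$

Let $O^N=D^N(\mathbf e_0,\mathbf e_1,\mathbf e_2)$, which is a real orthogonal matrix. Diagonalizing $S(t)$ yields

$$
I^N_{\mathbf{mn}}=\sum_{|\mathbf r|=N}(-1)^{r_0}O^N_{\mathbf{mr}}O^N_{\mathbf{nr}}M_{r_1r_2},\qquad
M_{r_1r_2}=\int_{-1}^1dt\,\chi\,g\,z_1^{r_1}z_2^{r_2}.\tag{11}
$$

The profile and the crystal length enter only through the scalar moments $M_{r_1r_2}$. This sum contains no large cancelling terms, since $\sum_{\mathbf r}|O^N_{\mathbf{mr}}O^N_{\mathbf{nr}}|\le1$.

#### 2. Recurrence at a fixed longitudinal position

Multiplying a generating polynomial of order $N-1$ by $\boldsymbol\alpha^TS\boldsymbol\beta/N$ acts on its coefficient matrix $X$ as

$$
(\mathcal R_SX)_{\mathbf{mn}}=\frac1N\sum_{j,k}\sqrt{m_jn_k}\;S_{jk}\,X_{\mathbf m-\mathbf 1_j,\,\mathbf n-\mathbf 1_k}.
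$$

Here $j,k\in\{{\rm p,s,i}\}$, and $\mathbf 1_j$ is a unit vector. Equation (9) then gives

$$
D^N(S)=\mathcal R_SD^{N-1}(S),\qquad D^0=1.\tag{12}
$$

#### 3. Removal of the longitudinal integral

For a matched source, $\tau_2=0$ and $\mathbf e_2\propto(k_{\rm p}w_{\rm p},k_{\rm s}w_{\rm s},k_{\rm i}w_{\rm i})$. Write $\tau=\tau_1=\tan\phi$ and $z=z_1$. Then

$$
S(t)=S_\infty+(1+z)\Pi_1,\qquad S_\infty=2\Pi_2-1,\qquad \frac{dz}{dt}=-i\tau g\,(1+z).
$$

Differentiating Eq. (9) gives $dD^N/dt=N(dz/dt)\,\mathcal R_{\Pi_1}D^{N-1}$. Since $\mathcal R_S$ is linear in $S$, Eq. (12) becomes

$$
gD^N=\mathcal R_{S_\infty}\big(gD^{N-1}\big)+\frac{i}{N\tau}\frac{dD^N}{dt}.\tag{13}
$$

For $\chi=1$, the last term integrates to a contribution from the two crystal faces. Using $S(-1)=S(1)^*$, we arrive at our main result,

$$
\boxed{\;I^N=\mathcal R_{S_\infty}I^{N-1}-\frac{2}{N\tau}\,{\rm Im}\,D^N(S(1)),\qquad I^0=\frac{2\phi}{\tau}.\;}\tag{14}
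$$

The prefactor in Eq. (10) is $\mathcal A=(2\gamma_{\rm s}\gamma_{\rm i}/\Gamma^2)\sqrt{\xi_{\rm p}/(\pi T_{\rm s}T_{\rm i})}$. Equations (12) and (14) give every amplitude exactly, with the full sinc phase-matching function.

#### 4. General wave numbers and profiles

For general sources we move the contour of Eq. (10) into the lower half plane. Choose $0<\omega\le\pi/2$ and a maximal order $N_{\max}$, subject to two conditions:

- The profile $\chi$ is analytic and bounded by $B$ in the lens $\{\tanh(y/2):-\omega<{\rm Im}\,y<0\}$, and is continuous up to $(-1,1)$.
- If $\tau_2<0$, then $(N_{\max}+1)|\tau_2|\tan(\omega/2)\le1/4$.

For $\varepsilon\le0.1$, set

$$
h=\frac{\pi\omega}{\ln(1/\varepsilon)},\qquad J=\Big\lceil\frac{\ln^2(1/\varepsilon)}{\pi\omega}\Big\rceil,\qquad y_k=kh-\frac{i\omega}2,\qquad t_k=\tanh\frac{y_k}2.
$$

Appendix B proves that, for all $N\le N_{\max}$,

$$
\bigg\|I^N-\sum_{k=-J}^{J}\frac{h\,\chi(t_k)\,g(t_k)}{1+\cosh y_k}\,D^N(S(t_k))\bigg\|\le22B\varepsilon.\tag{15}
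$$

For $\chi=e^{i\delta t}$, take $\cot(\omega/2)=1+|\delta|+4(N_{\max}+1)\tau_2^-$, where $\tau_2^-=\max(-\tau_2,0)$. Then $B\le e$, and the number of nodes is

$$
O\big[(1+|\delta|+N_{\max}\tau_2^-)\ln^2(1/\varepsilon)\big].
$$

For $k_{\rm p}\ge k_{\rm s}+k_{\rm i}$, this is independent of mode order and focusing. Otherwise the order enters only through $N_{\max}|\tau_2|$, which is controlled by Eq. (6).

A matched source with an arbitrary integrable profile, such as an aperiodically poled crystal, admits an exact rule. Put $M_r=M_{r0}$, let $\zeta_k$ run over the $(N_{\max}+1)$-th roots of unity, and define

$$
W_k=\frac1{N_{\max}+1}\sum_{r=0}^{N_{\max}}M_r\zeta_k^{-r}.
$$

Then $\sum_kW_k\zeta_k^r=M_r$ for $r\le N_{\max}$. By Eq. (11),

$$
I^N=\sum_kW_k\,D^N(-\Pi_0+\zeta_k\Pi_1+\Pi_2),\qquad N\le N_{\max}.
$$

Parseval's identity gives $\sum_k|W_k|\le(\sum_{r\le N_{\max}}|M_r|^2)^{1/2}$, so the weights are well behaved.

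### D. Computational efficiency and numerical stability

Equations (12) and (14) each involve at most nine entries of the previous order. The full table up to $N_{\max}$ therefore costs a constant number of operations per amplitude, which is optimal up to that constant.

The recurrences only lower indices. For one pump mode it suffices to keep the entries whose $m_{\rm p}$ and $n_{\rm p}$ do not exceed those of that mode. A fixed pump thus costs $O(N_{\max}^3)$ operations for its $\Theta(N_{\max}^3)$ amplitudes.

To measure errors at order $N$, we use the root-mean-square column norm $\|X\|_*=({\rm tr}\,X^\dagger X/d_N)^{1/2}$. Appendix A shows that

$$
\|\mathcal R_SX\|_*\le\|S\|\,\|X\|_*.\tag{16}
$$

Both $S(1)$ and $S_\infty$ are unitary, so the exact recurrences never amplify an earlier error.

Let $u$ be the unit round-off and $\kappa=16u$. We assume the standard floating-point model [17], with correctly rounded input constants and no underflow. For $\kappa N\le1/8$, the computed matrices $\hat D^N$ and $\hat I^N$ satisfy

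$$
\|\hat D^N-D^N\|_*\le2\kappa N,\qquad
\|\hat I^N-I^N\|_*\le9\kappa(N+1)\Big(1+\frac1\tau\Big).\tag{17}
$$

Any single entry has an error at most $\sqrt{d_N}$ times these bounds. For example, in double precision with $N=100$ and $\tau=0.1$, every entry of $I^N$ is guaranteed to within $1.3\times10^{-9}$.

Linear growth cannot be avoided for $D^N$, because replacing $S$ by $(1+u)S$ multiplies it by $(1+u)^N$. For very thin crystals one can instead use Eq. (15), whose rounding error is $O(Bu(N+J))$ uniformly in the focusing.

## III. Results and discussion

### A. Comparison with previous analytical results

Equation (5) identifies $\tau_{1,2}$ with the effective focusing parameters $\tan\phi_{1,2}$ of Ref. [10].

For $k_{\rm s}=k_{\rm i}=k_{\rm p}/2$ and $\gamma_{\rm s}=\gamma_{\rm i}=\gamma$, we have $\tau=2\gamma^2\xi_{\rm p}$, $\mathbf e_1=(0,1,-1)/\sqrt2$, and $\mathbf e_2\propto(2\gamma,1,1)$. In the notation $C^{\ell_{\rm p},\ell_{\rm s},\ell_{\rm i}}_{p_{\rm p},p_{\rm s},p_{\rm i}}$, orders $0$ and $1$ of Eq. (14) give

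$$
C^{0,0,0}_{0,0,0}=\frac{2^{3/2}\gamma}{1+2\gamma^2}\frac{2\phi}{\sqrt{\pi\tan\phi}},\qquad
\frac{C^{0,1,-1}_{0,0,0}}{C^{0,0,0}_{0,0,0}}=\frac1{1+2\gamma^2}-\frac{\sin2\phi}{2\phi}.
$$

Both agree with the lowest-radial-order formula of Ref. [10].

In a thin crystal, $S$ tends to the reflection $1-2\Pi_0$. Equation (10) then gives $C^{0,\ell,-\ell}_{0,0,0}/C^{0,0,0}_{0,0,0}=(-2\gamma_{\rm s}\gamma_{\rm i}/\Gamma^2)^{|\ell|}$, as in Ref. [4].

### B. Radially insensitive OAM spectrum

Consider a matched source with $\chi\in L^2$. Let $P_\ell$ be the probability that $\ell_{\rm s}=\ell$, summed over $p_{\rm s}$ and $p_{\rm i}$. The radial modes are complete for every waist, so $P_\ell$ does not depend on $w_{\rm s}$ or $w_{\rm i}$. We may therefore choose equal Rayleigh lengths, $\xi_{\rm s}=\xi_{\rm i}=\xi_{\rm p}\equiv\xi$.

Then $\tau=\xi$ and $\mathbf e_1=(0,\sqrt{T_{\rm i}},-\sqrt{T_{\rm s}})$. With $\mathbf v=(0,\sqrt{T_{\rm s}},\sqrt{T_{\rm i}})$,

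$$
\boldsymbol\alpha^TS\boldsymbol\beta=\alpha_{\rm p}\,(\mathbf v\cdot\boldsymbol\beta)+\beta_{\rm p}\,(\mathbf v\cdot\boldsymbol\alpha)+z\,(\mathbf e_1\cdot\boldsymbol\alpha)(\mathbf e_1\cdot\boldsymbol\beta).
$$

Define the two-port beam-splitter amplitudes $b_{a,r}(j)$ by

$$
\frac{(\mathbf v\cdot\boldsymbol\alpha)^a(\mathbf e_1\cdot\boldsymbol\alpha)^r}{\sqrt{a!\,r!}}=\sum_jb_{a,r}(j)\,\frac{\alpha_{\rm s}^j\alpha_{\rm i}^{a+r-j}}{\sqrt{j!\,(a+r-j)!}}.
$$

They satisfy $\sum_jb_{a,r}(j)^2=1$. Expanding Eq. (7) now leaves a single product,

$$
C_{\mathbf{mn}}=\mathcal A\,M_r\,b_{n_{\rm p},r}(m_{\rm s})\,b_{m_{\rm p},r}(n_{\rm s}),\qquad r=m_{\rm s}+m_{\rm i}-n_{\rm p},\tag{18}
$$

and $C_{\mathbf{mn}}=0$ if $r<0$. The $r=0$ term has the form found in Ref. [9] for Gaussian phase matching without spatial squeezing.

Since $\ell_{\rm s}=n_{\rm s}-m_{\rm s}$, the spectrum is a mixture,

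$$
P_\ell=\sum_{r\ge0}\lambda_rP(\ell|r),\qquad
\lambda_r=\frac{|M_r|^2}{\sum_{r'}|M_{r'}|^2},\qquad
P(\ell|r)=\sum_jb_{n_{\rm p},r}(j)^2\,b_{m_{\rm p},r}(j+\ell)^2.\tag{19}
$$

The weights $\lambda_r$ contain the crystal profile and the focusing, and are the same for all pump modes. The distributions $P(\ell|r)$ contain the pump indices and the nondegeneracy. For a degenerate Gaussian pump, $P(\ell|r)=4^{-r}\binom{2r}{r+\ell}$. In particular, the two parameters $(\gamma,\phi)$ of Ref. [10] affect $P_\ell$ only through $\xi=\tan\phi/(2\gamma^2)$.

The function $G_\ell(y)=\sum_ry^rP(\ell|r)$ is algebraic. Appendix C shows that

$$
G_\ell(y)=[\zeta^{m_{\rm p}}\eta^{n_{\rm p}}]\;\frac1Q\Big(\frac{2E_\pm}{E_0+Q}\Big)^{|\ell|},\qquad Q=\sqrt{E_0^2-4E_+E_-}.\tag{20}
$$

The bracket selects a Taylor coefficient, $\pm$ is the sign of $\ell$, and the root is continued from $Q=1$ at the origin. The three polynomials are

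$$
\begin{aligned}
E_0&=1-y\zeta\eta+(T_{\rm s}^2+T_{\rm i}^2)(\zeta\eta-y)-T_{\rm i}(1-y)(\zeta+\eta),\\
E_+&=T_{\rm s}\,[\,T_{\rm i}(y-\zeta\eta)+(1-y)\zeta\,],\\
E_-&=T_{\rm s}\,[\,T_{\rm i}(y-\zeta\eta)+(1-y)\eta\,].
\end{aligned}
$$

Only the fixed pump indices are extracted. For a degenerate Gaussian pump, $G_\ell=Q^{-1}[(1-Q)/(1+Q)]^{|\ell|}$ with $Q=\sqrt{1-y}$.

For a uniform crystal, put $\phi_{\rm p}=\arctan\xi$. Appendix C also gives

$$
\lambda_r=\frac2{\pi\xi}\int_0^{2\phi_{\rm p}}d\vartheta\,H(\vartheta)\cos[(2r+1)\vartheta],\qquad
H(\vartheta)=\frac{2}{\sin\vartheta}\ln\frac{\cos(\phi_{\rm p}-\vartheta)}{\cos\phi_{\rm p}}.\tag{21}
$$

Summing Eq. (19) yields the normalized spectrum

$$
\boxed{\;P_\ell=\frac2{\pi\xi}\,{\rm Re}\int_0^{2\phi_{\rm p}}d\vartheta\;H(\vartheta)\,e^{i\vartheta}\,G_\ell(e^{2i\vartheta}).\;}\tag{22}
$$

This single integral replaces the five integrations and the extrapolation of Ref. [10]. Its only singularity is an integrable $\vartheta^{-1/2}$ at the origin.

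### C. Tail of the OAM spectrum

For a uniform matched source and any fixed LG pump, Appendix D proves

$$
P_\ell=\frac{k_{\rm s}k_{\rm i}}{k_{\rm p}^2}\,\frac{1+\xi_{\rm p}^2}{\pi\xi_{\rm p}}\,\frac{2p_{\rm p}+|\ell_{\rm p}|+1}{|\ell|^3}+O(\ell^{-4}),\qquad|\ell|\to\infty.\tag{23}
$$

The exponent is the same for all pumps, and the coefficient is smallest at $\xi_{\rm p}=1$. The probability outside a detection window $|\ell|\le\ell_{\max}$ decays only as $\ell_{\max}^{-2}$. The OAM variance diverges logarithmically in the paraxial model, so a measured variance must depend on the detection cutoff. A Gaussian approximation of the phase-matching function gives exponential tails and misses both effects.

## IV. Conclusion

The LG amplitudes of SPDC are averages of multiphoton amplitudes of a lossless three-port. For uniform matched sources, this gives an exact recurrence with constant cost per amplitude and a proved rounding bound. It also gives the radially insensitive OAM spectrum as one integral, together with its inverse-cube tail. General wave numbers and residual phase mismatch are covered by a quadrature with an explicit error bound.

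The error bounds are absolute, so they do not guarantee relative accuracy for exponentially small amplitudes. The cost is optimal for a table of amplitudes, and an isolated amplitude may be cheaper by other methods. As in Ref. [10], the model omits spatial walk-off, which can matter in thick birefringent crystals [7].

## Appendix A: Rounding errors

Let $a_j$ be the real lowering matrix from order $N$ to order $N-1$, with entries $(a_j)_{\mathbf m-\mathbf 1_j,\mathbf m}=\sqrt{m_j}$. Then

$$
\mathcal R_SX=\frac1N\sum_{j,k}S_{jk}\,a_j^TXa_k,\qquad \sum_ja_j^Ta_j=N,\qquad\sum_ka_ka_k^T=N+2.
$$

For any $Y$ of order $N$, the Cauchy–Schwarz inequality in the Frobenius norm gives

$$
|{\rm tr}(Y^\dagger\mathcal R_SX)|\le\frac{\|S\|}N\Big(\sum_j\|a_jY\|_F^2\Big)^{1/2}\Big(\sum_k\|Xa_k\|_F^2\Big)^{1/2}
=\|S\|\sqrt{\frac{N+2}N}\,\|Y\|_F\|X\|_F.
$$

Since $d_N/d_{N-1}=(N+2)/N$, this proves Eq. (16).

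We next count the rounding errors in one term of Eq. (12), to first order in $u$:

| Operation | Relative error |
|---|---|
| Forming $\sqrt{m_jn_k}/N$ | $2u$ |
| Storing $S_{jk}$ and scaling it | $2u$ |
| Complex multiplication | $2\sqrt2\,u$ |
| Eight additions | $8u$ |

The total is below $\kappa=16u$. The terms of Eq. (14) are real and need at most 14 roundings.

The local error of one step is thus bounded entrywise by $\kappa\,\mathcal R_{|S|}|X|$, where the bars denote entrywise moduli. The operator norm of $|S|$ is at most $\|S\|_F\le\sqrt3\|S\|$. By Eq. (16), the local error has norm at most $\sqrt3\,\kappa\|S\|\|X\|_*$.

Let $\|S\|\le\sigma$ and $\epsilon_N=\|\hat D^N-D^N\|_*$. Then

$$
\epsilon_N\le\sigma\epsilon_{N-1}+\sqrt3\,\kappa\sigma\,(\sigma^{N-1}+\epsilon_{N-1}).
$$

For $\kappa N\le1/8$, induction gives

$$
\epsilon_N\le\sigma^N\big[(1+\sqrt3\kappa)^N-1\big]\le2\kappa N\sigma^N.\tag{A1}
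$$

Setting $\sigma=1$ proves the first bound in Eq. (17).

For the second, note that $\|I^N\|_*\le2$ and $\epsilon_N\le1/4$. The error $\epsilon'_N=\|\hat I^N-I^N\|_*$ obeys

$$
\begin{aligned}
\epsilon'_N&\le(1+\sqrt3\kappa)\epsilon'_{N-1}+2\sqrt3\kappa+\frac2{N\tau}\big[\epsilon_N+\kappa(1+\epsilon_N)\big]\\
&\le(1+\sqrt3\kappa)\epsilon'_{N-1}+\kappa\Big(3.5+\frac{6.5}\tau\Big).
\end{aligned}
$$

With $\epsilon'_0\le2\kappa$ and $(1+\sqrt3\kappa)^N\le1.25$, the second bound follows. Restricting the pump indices leaves the retained entries unchanged, so the bounds also hold for such a partial table.

## Appendix B: Error of the contour rule

For $y=x+iv$ with $-\omega<v<0$, the point $t=\tanh(y/2)$ satisfies

$$
-\tan\frac\omega2\le{\rm Im}\,t<0,\qquad
\Big|\frac{dt}{dy}\Big|=\frac1{\cosh x+\cos v}\le\frac1{\cosh x}.
$$

The matrix $S(t)$ is normal, so its norm is $\sigma=\max(1,|z_1|,|z_2|)$.

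If $\tau_j\ge0$, then $|z_j|\le1$ and $|1+it\tau_j|\ge1$ in the lower half plane. If $\tau_2<0$, put $\rho=|\tau_2|\tan(\omega/2)\le1/4$. Then $|z_2|\le(1+\rho)/(1-\rho)$ and $|1+it\tau_2|\ge1-\rho$, which gives

$$
|g|\,\sigma^N\le\Big(\frac{1+\rho}{1-\rho}\Big)^{N+1}\le e^{8\rho(N+1)/3}\le e^{2/3}<2.
$$

In both cases the integrand of Eq. (10), written in the variable $y$, is analytic in the strip and has norm at most $2B/\cosh x$. We may therefore shift the contour to $v=-\omega/2$.

We use Theorem 5.1 of Ref. [18]. Suppose that $f$ is analytic in a strip of half-width $a$, tends to zero uniformly at infinity, and has $\int|f|\le M$ on every horizontal line in the strip. Then the trapezoidal rule with step $h$ has error at most $2M/(e^{2\pi a/h}-1)$.

Apply this to matrix elements between unit vectors, with $a=\omega/2$ and $M=2\pi B$. The discretization error is at most $4\pi B\varepsilon/(1-\varepsilon)<14B\varepsilon$. The omitted nodes contribute at most $8Bh\sum_{k>J}e^{-kh}\le8Be^{-Jh}\le8B\varepsilon$. Together these prove Eq. (15).

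The moduli of the weights in Eq. (15), each multiplied by $\sigma^N$, sum to at most $2B(\pi+h)$. Equation (A1) and the final summation therefore give a rounding error $O(Bu(N+J))$.

## Appendix C: Radial trace

Put

$$
U=T_{\rm s}e^{i\theta}+T_{\rm i},\qquad s=4T_{\rm s}T_{\rm i}\sin^2\frac\theta2,\qquad c=|U|^2=1-s.
$$

In the basis $(\mathbf v,\mathbf e_1)$, the phase shift ${\rm diag}(e^{i\theta},1)$ on the signal and idler ports has diagonal entries $U$ and $e^{i\theta}\bar U$. The product of its off-diagonal entries is $-se^{i\theta}$. Its diagonal element in the state with occupations $(a,r)$ is

$$
\begin{aligned}
\sum_jb_{a,r}(j)^2e^{ij\theta}
&=e^{ir\theta}\sum_k\binom ak\binom rk(-s)^kU^{a-k}\bar U^{r-k}\\
&=e^{ir\theta}\,[\zeta^a]\,\frac{(\bar U-\zeta)^r}{(1-\zeta U)^{r+1}}.
\end{aligned}\tag{C1}
$$

The characteristic function $w_r(\theta)=\sum_\ell P(\ell|r)e^{i\ell\theta}$ is Eq. (C1) for $a=m_{\rm p}$, multiplied by the complex conjugate of Eq. (C1) for $a=n_{\rm p}$. Summing the geometric series in $r$ gives

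$$
\sum_ry^rw_r(\theta)=[\zeta^{m_{\rm p}}\eta^{n_{\rm p}}]\,\frac1{(1-yc)-(1-y)(\zeta U+\eta\bar U)+(c-y)\zeta\eta}.\tag{C2}
$$

The denominator equals $E_0-E_+e^{i\theta}-E_-e^{-i\theta}$. Taking the coefficient of $e^{i\ell\theta}$ by residues proves Eq. (20).

For $|y|\le1$, we have $|c-y|\le|1-yc|$, $|1-y|\le2|1-yc|$, and $s\le|1-yc|$. Hence Eq. (C2) is bounded by a constant times $(|1-y|+s)^{-1}$. Integration over $\theta$ gives

$$
G_\ell(y)=O(|1-y|^{-1/2}).\tag{C3}
$$

For a uniform crystal with equal Rayleigh lengths, $\mathcal A^2=\xi/\pi$, so $\lambda_r=\xi|M_r|^2/\pi$. The substitution $\xi t=\tan\varphi$ gives

$$
M_r=\frac1\xi\int_{-\phi_{\rm p}}^{\phi_{\rm p}}d\varphi\,\frac{e^{-i(2r+1)\varphi}}{\cos\varphi}.
$$

Write $|M_r|^2$ as a double integral, and integrate at a fixed difference $\vartheta>0$ of the two angles. Since

$$
\int_{-\phi_{\rm p}}^{\phi_{\rm p}-\vartheta}\frac{d\varphi}{\cos\varphi\,\cos(\varphi+\vartheta)}=H(\vartheta),
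$$

Eq. (21) follows.

Finally, insert Eq. (21) into $\sum_r\varrho^r\lambda_rP(\ell|r)$ with $\varrho<1$, and let $\varrho\to1$. Because $2\phi_{\rm p}<\pi$, Eq. (C3) provides an integrable majorant proportional to $\vartheta^{-1/2}$. Dominated convergence proves Eq. (22).

## Appendix D: Inverse-cube tail

We determine the singularities of $w(\theta)=\sum_\ell P_\ell e^{i\ell\theta}=\sum_r\lambda_rw_r(\theta)$. For real $\theta\notin2\pi\mathbb Z$, we have $|U|<1$. By Eq. (C1), the series then converges geometrically in a complex neighborhood of $\theta$, so $w$ is analytic there.

To treat $\theta=0$, define $\Lambda(c)=\sum_r\lambda_rc^r$ and put $c=e^{-2b}$ with $b>0$. Equation (21) gives

$$
\Lambda=\frac{e^b}{2\pi i\xi}\,[Z(b)-Z(-b)],\qquad Z(b)=\int_0^{2\phi_{\rm p}}\frac{H(\vartheta)\,d\vartheta}{\sin(\vartheta-ib)}.
$$

The function $H$ is analytic near $[0,2\phi_{\rm p}]$. Subtracting $H(ib)/(\vartheta-ib)$ leaves an integrand that is analytic in both variables. Therefore $Z(\pm b)$ equals $-H(\pm ib)\ln b$ plus a function analytic at $b=0$.

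Using $H(\vartheta)=2\xi-(1+\xi^2)\vartheta+O(\vartheta^2)$ and $b=-\frac12\ln(1-s)$, we find

$$
\Lambda(1-s)=f_0(s)+s\,f_1(s)\ln s,\qquad f_1(0)=\frac{1+\xi^2}{2\pi\xi},\tag{D1}
$$

with $f_0$ and $f_1$ analytic at zero.

By Eq. (C1),

$$
w_r=U^{m_{\rm p}}\bar U^{n_{\rm p}}\,c^r\sum_{k=0}^{m_{\rm p}+n_{\rm p}}\Big(-\frac sc\Big)^k\pi_k(r).
$$

Here $\pi_k$ is a polynomial of degree at most $k$, with $\pi_0=1$ and $\pi_1=(m_{\rm p}+n_{\rm p})r$. Summation against $\lambda_r$ replaces $c^r\pi_k(r)$ by $\pi_k(c\,\partial_c)\Lambda$.

Now insert Eq. (D1). The factor $s^k$ cancels all poles produced by differentiating $\ln s$. The leading logarithmic contributions are:

- $f_1(0)\,s\ln s$ from $k=0$;
- $(m_{\rm p}+n_{\rm p})f_1(0)\,s\ln s$ from $k=1$;
- $O(s^2)\ln s$ from $k\ge2$.

Since $s=T_{\rm s}T_{\rm i}\theta^2+O(\theta^4)$, we obtain

$$
w(\theta)=f_2(\theta)+\big[\,2f_1(0)\,T_{\rm s}T_{\rm i}\,(m_{\rm p}+n_{\rm p}+1)\,\theta^2+\theta^3f_3(\theta)\big]\ln|\theta|,
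$$

with $f_2$ and $f_3$ analytic at zero.

A singularity $\theta^2\ln|\theta|$ contributes $|\ell|^{-3}$ to the Fourier coefficient $(2\pi)^{-1}\int w\,e^{-i\ell\theta}d\theta$. The term $\theta^3f_3\ln|\theta|$ contributes $O(\ell^{-4})$ [19]. With $m_{\rm p}+n_{\rm p}=2p_{\rm p}+|\ell_{\rm p}|$, this proves Eq. (23).
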